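\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Kh}{\widetilde{\mathit{Kh}}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{The Rasmussen invariant of 3-strand pretzel knots\\ from one skein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula for the $s$-invariant of all 3-strand pretzel knots, over any field. A single skein inequality confines the reduced Khovanov homology to at most two diagonals. The homological degree of the Lee class then decides between them, except for one family, which is settled by counting two Lee classes of an auxiliary link.
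\end{abstract}

\section{Introduction}
\label{sec:intro}

Rasmussen \cite{Ras10} defined the concordance invariant $s$ from the quantum filtration on a deformation of Khovanov homology. It can be computed for any given knot, but closed formulas for infinite families are harder to obtain. The 3-strand pretzel knots are a basic test case, since on them $s$ is not determined by the signature and can differ from other slice-torus invariants \cite{Lew14}. Kim and Sano \cite{KS25} recently computed $s$ for all of these knots by simplifying complexes of dotted cobordisms. The purpose of this paper is to obtain their formula without computing any differential of a pretzel complex.

The link $P(p,q,r)$ is a knot exactly when at most one parameter is even. It is called \emph{odd} if no parameter is even, and \emph{even} if one is. Signs are chosen as in \cite{KS25}, so that $P(1,1,1)$ is the left-handed trefoil.

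\begin{maintheorem}[{\cite[Theorem 3]{KS25}}]
\label{thm:pretzel}
Let $P=P(p,q,r)$ with $p>0$ and $q,r$ odd, and let $s$ be the Rasmussen invariant over any field.

\textup{(O)} If $p$ is odd, then
\[
s(P)=\begin{cases}
-2 & \text{if $p+q$, $p+r$ and $q+r$ are all positive},\\
2 & \text{if $p+q$ and $p+r$ are both negative},\\
0 & \text{otherwise}.
\end{cases}
\]

\textup{(E)} If $p$ is even, then
\[
s(P)=\begin{cases}
q+r-2 & \text{if $p+q$, $p+r$ and $q+r$ are all positive},\\
q+r & \text{otherwise}.
\end{cases}
\]
\end{maintheorem}

The idea is as follows. Resolving the third column of $P(a,b,c)$, with $c>0$, builds its complex from that of $T(2,a)\#T(2,b)$ and $c$ copies of that of $T(2,a+b)$. When $a$, $b$ and $a+b$ are non-zero, the first piece has its reduced homology on one diagonal, and so do all the other pieces together. If the two diagonals coincide, they determine $s$. If they differ, the Lee class usually has a homological degree which only one of them reaches. The exception is $P(a,b,c)$ with $0<-a<b<c$ and $b$ even. Here we map the complexes of $P(a,b,c)$ and $P(a,c,b)$, two diagrams of the same knot, to the complex of the link $P(a,b,b)$. This produces two independent Lee classes, and the wrong diagonal has room for only one.

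The closest earlier argument is that of Suzuki \cite{Suz10}, from whom we take the idea of resolving one column and locating the resulting diagonals. He combined Turner's spectral sequence \cite{Tur08} with slice-Bennequin and crossing change inequalities, and settled the odd knots and part of the even ones. Lewark \cite{Lew14} treated the even knots using Manion's computation of the full Khovanov homology of pretzel links \cite{Man14}; see also \cite{Man18}. The proof in \cite{KS25} consists of formal arguments for slice-torus invariants and three computations by Gaussian elimination. Belousov and Stepaniuk \cite{BS26} have since treated odd pretzel knots with any number of strands, starting from Rudolph's quasipositivity criterion.

None of these results is used here. Our contributions are the use of orientation-free gradings, in which one inequality serves all parities, and the count of two Lee classes, which replaces the explicit calculations in the remaining even case. The case of coinciding diagonals is the familiar induction of Manolescu and Ozsv\'ath \cite{MO08}. Comparing the dimensions of Khovanov and Lee homology in one homological degree is also a known technique; see for instance \cite{Nah26}.

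\medskip
\noindent\textbf{Organization.}
\Cref{sec:prelim} recalls the standard facts we need and introduces the gradings. \Cref{sec:twist} proves the skein inequality, and \Cref{sec:pretzel} proves Theorem~\ref{thm:pretzel}. Appendix~\ref{sec:appendix} checks that the reduced and unreduced definitions of $s$ agree. It also gives direct proofs of Theorems 1 and 2 of \cite{KS25}, although our argument needs neither.

\section{Reduced Khovanov homology}
\label{sec:prelim}

\subsection{Lee cycles and the $s$-invariant}

Fix a field $F$. Let $A=F[X]/(X^2-X)$ be Bar-Natan's Frobenius algebra. With $Y=X-1$, we have $XY=0$, $\Delta X=X\otimes X$ and $\Delta Y=Y\otimes Y$. For a link diagram $D$ with a base point, let $C(D)$ be the complex obtained by applying $A$ to the cube of resolutions. Let $\rC(D)$ be the subcomplex in which the circle through the base point is labeled $X$, and let $\cH(D)$ be its homology.

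A \emph{generator} of $\rC(D)$ is a vertex $v$ of the cube with a label $1$ or $X$ on each of the other circles. Let $\ell$ be the number of these labels equal to $1$ minus the number equal to $X$. If $D$ is oriented, with $n_\pm$ crossings of sign $\pm$, the homological and quantum gradings are
\[
h=|v|-n_-,\qquad j=\ell+|v|+n_+-2n_-.
\]
The differential does not decrease $j$. The homology of its $j$-preserving part is the reduced Khovanov homology $\Kh(D)$. This is a bigraded invariant of pointed oriented links, and mirroring negates both gradings \cite{Kho00,Kho03}.

An orientation of $D$ has a \emph{Lee cycle}. It is obtained by checkerboard coloring the complement of the Seifert circles, and labeling a circle $X$ if the region on its left is black and $Y$ otherwise. Reversing all components exchanges $X$ and $Y$. Thus an orientation $o$, taken up to overall reversal, gives exactly one Lee cycle $\alpha_o$ in $\rC(D)$. We use three standard facts.

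\begin{itemize}
\item[(F1)] The classes $[\alpha_o]$ form a basis of $\cH(D)$. This is Lee's theorem \cite{Lee05,Tur06,MTV07}, restricted to the direct summand $\rC(D)$ of $C(D)$.
\item[(F2)] For a knot $K$, $s(K)$ is the largest $j$ such that the Lee class in $\cH(K)$ is represented by a combination of generators of quantum grading at least $j$. See \cite{KWZ19,SS24}, or Appendix~\ref{sec:appendix}.
\item[(F3)] The invariant $s$ vanishes on slice knots and changes sign under mirroring \cite{Ras10,LS14}.
\end{itemize}

\subsection{Column gradings}

All crossings in our diagrams lie in vertical two-strand twist columns. A crossing has \emph{type} $+1$ if it is positive when both strands point upward, and type $-1$ otherwise. A column with parameter $n$ has $|n|$ crossings of type $\sgn n$. The $0$-smoothing is the vertical smoothing for type $+1$, and the horizontal smoothing for type $-1$. We grade generators by
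\[
i=\text{the sum of the types of the horizontally smoothed crossings},\qquad e=i-\ell .
\]
These gradings do not involve an orientation.

Given an orientation, call a crossing \emph{parallel} if its strands both point upward or both point downward, and \emph{antiparallel} otherwise. Let $N$ be the sum of the types of the parallel crossings, and $M$ the corresponding sum for the antiparallel ones.

\begin{lemma}
\label{lem:gradings}
We have $h=i-M$ and $j-2h=N-e$. In particular, the Lee cycle has $i=M$.
\end{lemma}

\begin{proof}
If there are $m$ crossings of type $-1$, then $|v|=i+m$. The sign of a crossing equals its type exactly when the crossing is parallel. Hence $n_+-m=N$ and $n_--m=M$. Substitute these into $h=|v|-n_-$ and $j-2h=\ell-|v|+n_+$.
\end{proof}

Write
\[
\br{D}=\sum_{i,e}\dim \Kh^{i,e}(D)\,t^iu^e .
\]
Inequalities between such polynomials are meant coefficientwise. Let $\cH^i_{\le e}(D)$ be the space of classes in degree $i$ that are represented by combinations of generators with second grading at most $e$. By Lemma~\ref{lem:gradings}, this is the quantum filtration, reindexed. As for any finite filtered complex,
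\begin{equation}
\label{eq:subquotient}
\cH^i_{\le e}(D)\big/\cH^i_{\le e-1}(D)\ \text{ is a subquotient of }\ \Kh^{i,e}(D).
\end{equation}

For a knot diagram $K$, put
\[
\eps(K)=N-s(K).
\]
By (F2) and Lemma~\ref{lem:gradings}, $\eps(K)$ is the least $e$ such that the Lee class lies in $\cH^M_{\le e}(K)$. Therefore \eqref{eq:subquotient} gives:
\begin{equation}
\label{eq:occurs}
\text{the monomial } t^Mu^{\eps(K)} \text{ occurs in } \br{K}.
\end{equation}

\section{Twist tangles}
\label{sec:twist}

Let $D_n$ be a diagram containing a column with parameter $n$, with the base point outside that column. Let $D_\infty$ be obtained by replacing the column with two horizontal arcs.

\begin{lemma}
\label{lem:skein}
Let $n\ge1$.
\begin{enumerate}
\item $\br{D_n}\le\br{D_{n-1}}+t^nu\,\br{D_\infty}$.
\item There is a chain map $\rC(D_n)\to\rC(D_{n-1})$ preserving $i$ and $e$. If the column is parallel for an orientation $o$, this map sends $\alpha_o$ to the Lee cycle of the induced orientation.
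\end{enumerate}
\end{lemma}

\begin{proof}
The generators in which the bottom crossing of the column is smoothed horizontally span a subcomplex, with quotient $\rC(D_{n-1})$. The quotient map proves (2), because smoothing a parallel crossing vertically leaves the Seifert circles unchanged.

The subcomplex is $\rC(D')$ with $i$ and $e$ both raised by $1$, where $D'$ is $D_\infty$ with $n-1$ kinks. For any orientation, these kinks are antiparallel crossings of type $+1$. So removing them fixes $N$ and lowers $M$ by $n-1$. Lemma~\ref{lem:gradings} and the invariance of $\Kh$ give $\br{D'}=t^{n-1}\br{D_\infty}$. Now (1) follows from the long exact sequence in $\Kh$.
\end{proof}

Let $T_n$ be the braid closure of a column with parameter $n$, a diagram of $T(2,n)$. The polynomial $\br{T_n}$ does not depend on the base point, since for even $n$ an isotopy exchanges the two components. The diagram $T_1$ is an unknot with $(N,M)=(1,0)$, so $\br{T_1}=u$. Replacing the column of $T_n$ by horizontal arcs gives a crossingless circle, so Lemma~\ref{lem:skein}(1) yields $\br{T_n}\le u(1+t^2+t^3+\dots+t^n)$ for $n\ge2$. Taking mirrors as well, we may write $\br{T_n}=u^{\sgn n}f_n(t)$ for all $n\ne0$, where
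\begin{equation}
\label{eq:torus}
f_n(t)\le 1+t+\dots+t^n\quad\text{and}\quad f_{-n}(t)=f_n(t^{-1})\qquad(n>0).
\end{equation}

The diagram $P(a,b,c)$ consists of three columns side by side, with neighboring ends joined cyclically at the top and at the bottom. We always put the base point on the top arc between the first two columns.

\begin{proposition}
\label{prop:inequality}
If $a$, $b$, $a+b$ are non-zero and $c>0$, then
\[
\br{P(a,b,c)}\ \le\ u^{\sgn a+\sgn b}\,f_af_b\ +\ u^{1+\sgn(a+b)}\,(t+t^2+\dots+t^c)\,f_{a+b}.
\]
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:skein}(1) to the third column $c$ times gives
\[
\br{P(a,b,c)}\le\br{P(a,b,0)}+u(t+\dots+t^c)\br{P(a,b,\infty)}.
\]
The diagram $P(a,b,0)$ is the connected sum of $T_a$ and $T_b$ at the base point. Its reduced complex is the tensor product of theirs, so $\br{P(a,b,0)}=\br{T_a}\br{T_b}$. The diagram $P(a,b,\infty)$, oriented so that both columns are parallel, represents $T(2,a+b)$ with $(N,M)=(a+b,0)$. The same is true of $T_{a+b}$ with its braid orientation. Hence $\br{P(a,b,\infty)}=\br{T_{a+b}}$ by Lemma~\ref{lem:gradings}.
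\end{proof}

\section{Pretzel knots}
\label{sec:pretzel}

\subsection{Notation and general cases}

Let $P=P(a,b,c)$ be a knot with non-zero parameters. Following the strand shows that all columns of an odd knot are antiparallel, while in an even knot only the even column is antiparallel. Thus
\[
(N,M)=\begin{cases}
(0,\ a+b+c) & \text{if $P$ is odd},\\
(\text{sum of the odd parameters},\ \text{the even parameter}) & \text{if $P$ is even}.
\end{cases}
\]
Permuting the parameters changes neither the knot nor $N$, so it preserves $\eps(P)$. Negating all parameters mirrors the knot, so it negates $\eps(P)$ by (F3). It therefore suffices to find $\eps(P)$ when
\[
a\le b\le c,\qquad b>0,
\]
which we assume in the three propositions below. Then $a+b$ is the smallest of the three pairwise sums.

\begin{proposition}
\label{prop:general}
If $a>0$, then $\eps(P)=2$. If $a+b\le0$, then $\eps(P)=0$.
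\end{proposition}

\begin{proof}
In the bound of Proposition~\ref{prop:inequality}, every monomial has $u$-degree $2$ if $a>0$, and $u$-degree $0$ if $a+b<0$. These two cases follow from \eqref{eq:occurs}.

If $a+b=0$, then $a$ and $b$ are odd, so $N=0$. One band move in the third column turns $P$ into $P(a,-a,\infty)$, the two-component unlink. Hence $P$ is slice and $s(P)=0$.
\end{proof}

There remains the range $a<0<a+b$. Here Proposition~\ref{prop:inequality} and \eqref{eq:torus} give, for every $n>0$,
\begin{equation}
\label{eq:two}
\br{P(a,b,n)}\ \le\ \bigl(t^b+\text{lower powers of }t\bigr)\ +\ u^2\,\bigl(\text{positive powers of }t\bigr),
\end{equation}
where the brackets contain Laurent polynomials in $t$ alone. Note that the coefficient of $t^b$ in the first bracket is $1$. By \eqref{eq:occurs} we have $\eps(P)\in\{0,2\}$, and
\begin{equation}
\label{eq:decide}
M>b\ \Longrightarrow\ \eps(P)=2,\qquad\qquad M\le0\ \Longrightarrow\ \eps(P)=0.
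\end{equation}

\subsection{Odd pretzel knots}

\begin{proposition}
\label{prop:odd}
If $P$ is odd and $a<0<a+b$, then $\eps(P)=2$.
\end{proposition}

\begin{proof}
Since $a+c\ge a+b>0$, we have $M=a+b+c>b$. Apply \eqref{eq:decide}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pretzel} \textup{(O)}]
Here $s(P)=-\eps(P)$. By Propositions~\ref{prop:general} and~\ref{prop:odd} and their mirror images, $\eps(P)$ is $2$ if all pairwise sums are positive, $-2$ if they are all negative, and $0$ otherwise. Since $p>0$, the conditions $p+q<0$ and $p+r<0$ already imply $q+r<0$.
\end{proof}

\subsection{Even pretzel knots}

\begin{proposition}
\label{prop:even}
Suppose that $P$ is even and $a<0<a+b$. Then $\eps(P)=0$ if $a$ is even, and $\eps(P)=2$ otherwise.
\end{proposition}

\begin{proof}
If $a$ is even, then $M=a<0$. If $c$ is even, then $M=c>b$. Both cases follow from \eqref{eq:decide}.

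Let $b$ be even, so that $c>b$, and suppose that $\eps(P)=0$. Consider the diagrams
\[
P=P(a,b,c),\qquad P'=P(a,c,b),\qquad L=P(a,b,b).
\]
Both $P$ and $P'$ have $M=b$, and $\eps(P')=\eps(P)=0$. So their Lee classes lie in $\cH^b_{\le0}(P)$ and $\cH^b_{\le0}(P')$ respectively.

The column with parameter $c$ is parallel in both diagrams. Applying Lemma~\ref{lem:skein}(2) to it $c-b$ times gives grading-preserving chain maps
\[
\rC(P)\longrightarrow\rC(L)\longleftarrow\rC(P'),
\]
which send the Lee cycles of $P$ and $P'$ to Lee cycles $\alpha_o$ and $\alpha_{o'}$ of $L$. Thus $[\alpha_o]$ and $[\alpha_{o'}]$ both lie in $\cH^b_{\le0}(L)$. The third column of $L$ is parallel for $o$ and antiparallel for $o'$, so the two orientations differ even up to overall reversal. By (F1),
\[
\dim\cH^b_{\le0}(L)\ge2 .
\]
But \eqref{eq:subquotient} and \eqref{eq:two}, with $n=b$, give $\dim\cH^b_{\le0}(L)\le1$. This contradiction shows that $\eps(P)=2$.
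\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pretzel} \textup{(E)}]
Here $s(P)=q+r-\eps(P)$. Suppose first that $q>0$ or $r>0$. Then at least two parameters are positive, including the even one. By Propositions~\ref{prop:general} and~\ref{prop:even}, $\eps(P)$ is $2$ if all pairwise sums are positive, and $0$ otherwise.

If $q,r<0$, then $q+r<0$ and we must show that $\eps(P)=0$. The mirror $P(-p,-q,-r)$ has two positive parameters and a negative even one, so this follows from the same two propositions.
\end{proof}

\begin{example}
For $P=P(-3,4,5)$, the auxiliary link is $L=P(-3,4,4)$, and
\[
\br{L}\le(1+t^{-2}+t^{-3})(1+t^2+t^3+t^4)+u^2(t+t^2+t^3+t^4).
\]
The coefficient of $t^4$ on the right is $1+u^2$, so the two Lee classes of $L$ cannot both lie in $\cH^4_{\le0}(L)$. Hence $\eps(P)=2$ and $s(P)=(-3+5)-2=0$.
\end{example}

\appendix
\section{Reformulations of the $s$-invariant}
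\label{sec:appendix}

This appendix is included for completeness. The involution used below is a known one; compare \cite{LS14,KhS25}.

Let $K$ be a knot diagram, and let $\alpha\in\rC(K)$ and $\beta$ be its two Lee cycles, whose classes form a basis of the homology of $C(K)$. A generator of $C(K)$ at a vertex $v$ with $k$ circles, $x$ of them labeled $X$, has quantum grading
\[
J=k-2x+|v|+n_+-2n_-.
\]
This number is always odd, and $J=j-1$ on $\rC(K)$. Let $\cF^J$ be spanned by the generators of grading at least $J$. By definition \cite{LS14}, $s(K)-1$ is the largest $J$ such that every homology class has a representative in $\cF^J$. Let $J_0$ be the largest $J$ such that $[\alpha]$ has one.

\begin{proof}[Proof of \textup{(F2)}]
The algebra involution $\sigma(X)=1-X$ exchanges $X$ with $-Y$, and satisfies $\Delta\sigma=-(\sigma\otimes\sigma)\Delta$. Let $k_0$ be the number of circles at the vertex $0$, and define $\theta$ at the vertex $v$ by
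\[
\theta=(-1)^{(|v|+k-k_0)/2}\,\sigma^{\otimes k}.
\]
The sign changes exactly along the splitting edges, so $\theta$ is a filtered chain involution. It exchanges $\alpha$ and $\beta$ up to sign. Therefore
\begin{equation}
\label{eq:J0}
J_0=s(K)-1.
\end{equation}

On $\cF^J/\cF^{J+2}$, the map $\theta$ is multiplication by $(-1)^{(|v|+k-2x-k_0)/2}$, a sign that depends only on $J$. So if $z\in\cF^{J_0}$ represents $[\alpha]$, then one of $z\pm\theta z$ lies in $\cF^{J_0+2}$, and it represents $[\alpha]+[\beta]$ or $[\alpha]-[\beta]$. Multiplication by $X$ at the base point is a chain map $C(K)\to\rC(K)$ which fixes $\alpha$, kills $\beta$, and lowers $J$ by at most $2$. Hence $\alpha$ is homologous within $\rC(K)$ to a cycle in $\cF^{J_0}$. No higher level is possible, by the definition of $J_0$. Since $j=J+1$, (F2) follows from \eqref{eq:J0}.
\end{proof}

Next, let $C_H(K)$ be the graded complex over $F[H]$ defined by $X^2=HX$, with $Y=X-H$ and $\deg H=-2$. Its cycles are the chain maps from the empty diagram to the dotted cobordism complex of $K$ \cite{BN05,Nao06}. The Lee cycle $\alpha_H$ is homogeneous of degree $w(K)-r(K)$, where $w$ is the writhe and $r$ is the number of Seifert circles. Let $d_H(K)$ be the largest $k\ge0$ such that $H^m(\alpha_H-H^kz)$ is a boundary for some cycle $z$ and some $m\ge0$.

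\begin{proposition}[{\cite{San20,SS24}, \cite[Theorem 1]{KS25}}]
We have $s(K)=2d_H(K)+w(K)-r(K)+1$.
\end{proposition}

\begin{proof}
In the definition of $d_H$ we may take $z$ homogeneous of degree $w-r+2k$. Setting $H=1$ identifies the degree $J$ part of $C_H(K)$ with $\cF^J$, and multiplication by $H$ with the inclusion $\cF^J\subset\cF^{J-2}$. Moreover $\cF^{J}=C(K)$ for all sufficiently small $J$. So the condition on $k$ says precisely that $[\alpha]$ has a representative in $\cF^{w-r+2k}$. Thus $J_0=w-r+2d_H$, and \eqref{eq:J0} finishes the proof.
\end{proof}

Finally, invert $H$ and put $e_X=X/H$ and $e_Y=-Y/H$. Let $T$ be an oriented tangle diagram with a checkerboard coloring of its Seifert resolution $T^{\mathrm{out}}$, and let $T^{\mathrm{in}}$ consist of the arcs of $T^{\mathrm{out}}$. Give each component the letter $X$ or $Y$ by the rule of \Cref{sec:prelim}. The Lee cycle $\alpha(T)\colon T^{\mathrm{in}}\to T^{\mathrm{out}}$ of \cite{KS25} is the cobordism with one disk for each circle, decorated by its letter, and one product sheet for each arc, decorated by $e_X$ or $e_Y$ accordingly. The following is a direct check of the definitions, as it is in \cite{KS25}.

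\begin{proposition}[{\cite[Theorem 2]{KS25}}]
Let $T=D(T_1,\dots,T_d)$ for a planar arc diagram $D$, and put $T_0=D(T_1^{\mathrm{in}},\dots,T_d^{\mathrm{in}})$. With the induced colorings,
\[
\alpha(T)=D(\alpha(T_1),\dots,\alpha(T_d))\circ\alpha(T_0).
\]
\end{proposition}

\begin{proof}
A circle of some $T_k^{\mathrm{out}}$, $k\ge1$, bounds the same decorated disk on both sides. Every other component $\gamma$ of $T^{\mathrm{out}}$ is a component of $T_0$. On the right, its disk or sheet acquires one extra idempotent for each arc of a $T_k^{\mathrm{in}}$ contained in $\gamma$. The labeling rule is local, so these all carry the letter of $\gamma$. They have no effect, since $Xe_X=X$, $Ye_Y=Y$, $e_X^2=e_X$ and $e_Y^2=e_Y$.
\end{proof}

\end{document}
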